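\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\coh}{\mathrm{coh}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
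\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Obstruction theories for moduli of sections that need not be algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Webb's canonical obstruction theory on the moduli of sections from twisted curves to all proper, flat, finitely presented sources, and we determine exactly which of the four hypotheses on the base and the target are needed. Over a locally Noetherian base it is enough that the target be locally of finite presentation. The moduli of sections is then not algebraic in general, and the main point is to construct its cotangent complex. We also prove that the obstruction theory is determined up to a unit by its functoriality.
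\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
To a tower of algebraic stacks $\cZ\to\cC\xrightarrow{p}\cM$ one attaches the moduli of sections $\Sec=\Sec_\cM(\cZ/\cC)$. It is the stack over $\cM$ given by
\[
\Sec(T)=\Hom_\cC(\cC\times_\cM T,\cZ).
\]
Following \cite{BF97}, we call a morphism $\phi:\EE\to\LL_{\Sec/\cM}$ an \emph{obstruction theory} if its cone lies in degrees $\leq -2$. Webb \cite[Thm~1.1.1]{Web22} constructed a canonical one when $p$ is a family of tame twisted curves and all four of the following conditions hold.
\begin{itemize}
\item[(N)] $\cM$ is locally Noetherian.
\item[(F)] $\cZ\to\cM$ is locally of finite presentation.
\item[(Q)] $\cZ\to\cM$ is quasi-separated.
\item[(A)] $\cZ\to\cM$ has affine stabilizers.
\end{itemize}
We allow sources of any dimension, with any singularities and with wild stabilizers, and we decide which of these conditions can be omitted. Write $f$ for the universal section and $p_\sharp$ for the left adjoint of $p^*$ (see Appendix \ref{app:adjoint}).

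\begin{theorem}\label{thm:intro}
Let $p:\cC\to\cM$ be a proper, flat, finitely presented morphism of algebraic stacks.
\begin{enumerate}
\item Suppose that \textup{(N)} and \textup{(F)} hold, or that \textup{(Q)} and \textup{(A)} hold. Then $\Sec\to\cM$ has a cotangent complex, and there is a canonical obstruction theory
\[
\phi: p_\sharp f^*\LL_{\cZ/\cC}\longrightarrow\LL_{\Sec/\cM}.
\]
\item No subset of the four conditions that contains neither of these pairs is sufficient. For each such subset there is a tower satisfying it, with $p$ a family of at worst nodal plane cubics, for which $\Sec\to\cM$ has no cotangent complex.
\end{enumerate}
\end{theorem}

The cotangent complex of a possibly non-algebraic stack has its usual meaning, which we recall in Definition \ref{def:cot}. Theorem \ref{thm:main} is a relative and more precise form of part (1). In Webb's setting $\phi$ is Webb's morphism (Remark \ref{rmk:webb}). The next result, stated in full as Theorem \ref{thm:unique}, gives a precise meaning to the word ``canonical.''

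\begin{theorem}\label{thm:unique-intro}
Let $\cM$ be a Noetherian affine scheme. Every family of obstruction theories $p_\sharp f^*\LL_{\cZ/\cC}\to\LL_{\Sec/\cM}$ that is natural in the locally finitely presented target $\cZ$ is obtained from $\phi$ by multiplying by a unique unit of $\Gamma(\cC,\OO_\cC)$.
\end{theorem}

\subsection{Discussion of Theorem \ref{thm:intro}}
The closest earlier results come from derived geometry. The truncation of a derived algebraic stack carries an obstruction theory \cite[Sec~1]{STV15}. Halpern-Leistner and Preygel \cite[Sec~5.1]{HLP23} prove that derived mapping stacks are algebraic for a class of sources containing the proper ones, and they describe the cotangent complex using a left adjoint to pullback. They work over a Noetherian base, with targets satisfying (F), (Q), and (A). On the classical side, Hall and Rydh \cite{HR19,Ryd23} show that $\Sec$ is algebraic under (Q) and (A). Given these results, the (Q)--(A) case of Theorem \ref{thm:intro} is an expected extension. It only requires constructing $p_\sharp$ without finiteness conditions.

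The (N)--(F) case is of a different nature, because $\Sec$ can fail to be algebraic as soon as either (Q) or (A) is dropped; see \cite[Tag~0AF8]{Stacks} and Section \ref{sec:counter}. This case includes maps to quotients by abelian varieties or by infinite discrete groups, maps to the stack of genus one curves, and maps to algebraic spaces that are not quasi-separated. The derived moduli of sections still has a cotangent complex, but that complex is the \emph{source} of $\phi$. The target of $\phi$ is the cotangent complex of the classical stack, whose usual construction needs a smooth atlas. Wise \cite{Wis11} handles non-algebraic stacks with a notion of obstruction theory that avoids the cotangent complex. We show instead that the cotangent complex exists.

One would like to drop all four conditions at once, and part (2) of the theorem says that this is impossible. However, the existence of the cotangent complex is the only thing that fails. With no hypothesis on $\cZ$ or $\cM$, the complex $p_\sharp f^*\LL_{\cZ/\cC}$ computes the infinitesimal automorphisms and deformations of $\Sec$, and its obstruction groups contain the intrinsic ones. It is an obstruction theory whenever $\LL_{\Sec/\cM}$ exists. See Theorem \ref{thm:main}(1),(2).

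\subsection{Cotangent complexes of classical truncations}
The (N)--(F) case rests on the following general statement, which is Theorem \ref{thm:truncation} below.

\begin{theorem}\label{thm:truncation-intro}
Let $F$ be a derived moduli functor over a Noetherian ring that is infinitesimally cartesian, is locally almost of finite presentation, and has an almost perfect cotangent complex. Then the classical truncation of $F$ has an almost perfect cotangent complex.
\end{theorem}

No effectivity of formal objects is assumed, and no condition is placed on the diagonal. We replace a smooth atlas by formal charts and show that truncation commutes with passing to such a chart.

\subsection{Contents of the paper}
Section \ref{sec:formal} reduces the construction of an obstruction theory to the existence of two cotangent complexes. Section \ref{sec:truncation} proves Theorem \ref{thm:truncation-intro}. Section \ref{sec:sections} applies these results to the moduli of sections, proves uniqueness, and gives the counterexamples. Appendix \ref{app:adjoint} constructs $p_\sharp$.

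\subsection{The hypotheses on the source}
None of the three hypotheses on $p$ can simply be deleted. Take $\cM=\Spec\Lambda$, $\cC=\Spec C$, and $\cZ=\mathbb{A}^1_\cC$. The deformations of the zero section over $\Lambda\oplus I$ form the ordinary tensor product $C\otimes_\Lambda I$. If there is a cotangent complex, this functor of $I$ is left exact and commutes with products, so $C$ is a flat and finitely presented $\Lambda$-module.

On the other hand, in the (N)--(F) case properness is used only to construct $p_\sharp$. That case therefore holds, with the same proof, for every $p$ as in Situation \ref{sit:cp}. An example is $B\mathbb{G}_a$ over a field of characteristic zero, for which even the stack of maps to $B\mathbb{G}_m$ is not algebraic \cite[Sec~1.2]{HLP23}.

\subsection{Conventions and notation}\label{sec:notation}\leavevmode

\noindent\textit{Algebraic stacks.}
These are defined as in \cite{Stacks}, with no separation hypothesis.

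\smallskip
\noindent\textit{Rings and prestacks.}
A \emph{ring} is an ordinary commutative ring. An animated (that is, simplicial commutative) ring is \emph{$k$-truncated} if $\pi_i=0$ for $i>k$, and \emph{truncated} if this holds for some $k$. A \emph{prestack} is a functor from animated rings to spaces; universes are suppressed. Limits and colimits of prestacks are computed objectwise. We identify prestacks over $\Spec\Lambda$ with functors on animated $\Lambda$-algebras. A \emph{monomorphism} of spaces is a map whose fibers are empty or contractible.

\smallskip
\noindent\textit{Complexes.}
Derived categories are $\infty$-categories and are indexed cohomologically, so $\pi_i=H^{-i}$ and \emph{connective} means ``in $\D^{\leq0}$.'' Pullbacks and tensor products of complexes are derived. \emph{Almost perfect} means pseudo-coherent. If $X$ is a functor on rings, an object $L\in\D^-_\qc(X)$ is a system of complexes $x^*L\in\D^-(A)$, for rings $A$ and $x\in X(A)$, compatible with base change.

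\section{A formal framework for obstruction theories}\label{sec:formal}

\subsection{Cotangent complexes}
Let $F$ be a prestack, or just a functor on rings. Its \emph{classical truncation} is the prestack
\[
F^\cl=\colim_{\Spec B\to F}\Spec B,\qquad\text{so that}\qquad F^\cl(R)=\colim_{B\to R}F(B),
\]
where $B$ runs over rings. The operation $F\mapsto F^\cl$ preserves colimits and depends only on the values of $F$ on rings. It does not change those values, and it sends $\Spec R$ to $\Spec\pi_0R$. The first formula shows that it may be computed over any base ring.

For a stack $X$ on rings, let $X^\natural$ be the \'etale sheafification of $X^\cl$. This is the usual embedding of stacks into derived stacks \cite[Sec~2.2.4]{TV08}. We omit the symbol $\natural$ for algebraic stacks.

Given a morphism of prestacks $F\to G$, a point $x\in F(R)$, and a connective $M\in\D(R)$, set
\[
\Der_{F/G}(x,M)=\fib\big(F(R\oplus M)\to F(R)\times_{G(R)}G(R\oplus M)\big).
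\]
The fiber is taken over the point determined by $x$ and the zero section $R\to R\oplus M$.

\begin{definition}\label{def:cot}
We say that $F\to G$ \emph{has a cotangent complex} if the following holds. For every ring $A$ and $x\in F(A)$, the functor $\Der_{F/G}(x,-)$ on bounded connective complexes is corepresented by an object $x^*\LL_{F/G}\in\D^-(A)$, and these objects are compatible with base change. We say it has one \emph{at all points} if the same holds for all animated rings and all connective complexes.

For a morphism $X\to Y$ of stacks on rings, $\Der_{X/Y}$ and $\LL_{X/Y}$ refer to $X^\natural\to Y^\natural$.
\end{definition}

This is the standard definition; compare \cite[Sec~17.2.4]{SAG} and \cite[Sec~A.3]{KP21}. A morphism of algebraic stacks has a cotangent complex at all points, namely the usual one.

\begin{remark}\label{rmk:linear}
Call a functor $D$ from bounded connective complexes of $A$-modules to spaces \emph{linear} if $D(0)$ is contractible and $D(M)\to\Omega D(M[1])$ is always an equivalence. Linear functors form a stable $\infty$-category \cite[Props~1.4.2.13, 1.4.2.16]{HA}. The functor $L\mapsto\Map(L,-)$ from $\D^-(A)^{\mathrm{op}}$ to this category is exact and fully faithful. To see the latter, shift so that $L$ is connective, write $\Map(L,-)=\colim_n\Map(\tau^{\geq-n}L,-)$, and apply Yoneda's lemma.

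Consequently cotangent complexes are unique. Moreover, if two terms in a fiber sequence of linear functors are corepresentable then so is the third, and a retract of a corepresentable functor is corepresentable.
\end{remark}

\subsection{Cohesive prestacks}
A prestack $F$ is \emph{cohesive} if
\[
F(R_1\times_{R_0}R_2)\longrightarrow F(R_1)\times_{F(R_0)}F(R_2)
\]
is an equivalence whenever $R_1\to R_0$ and $R_2\to R_0$ are surjective on $\pi_0$. The next lemma is due to Lurie \cite[Sec~5.6]{Lur04}. We recall the argument to make clear that it needs no finiteness or separation hypothesis.

\begin{lemma}\label{lem:cohesive}
Every algebraic stack $Y$, viewed as a derived stack, is cohesive.
\end{lemma}
\begin{proof}
Fix $R=R_1\times_{R_0}R_2$. For an \'etale $R$-algebra $S$ put $S_i=S\otimes_RR_i$. Consider the two sheaves
\[
Y'(S)=Y(S),\qquad Y''(S)=Y(S_1)\times_{Y(S_0)}Y(S_2)
\]
on the small \'etale site of $R$. Both constructions preserve finite limits in $Y$, and they agree when $Y$ is a disjoint union of affine schemes.

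Both also take a smooth surjection $U\to Y$ to an epimorphism. This is clear for $Y'$. For $Y''$, recall that \'etale covers of the closed subschemes $\Spec S_i$ can be refined by restrictions of \'etale covers of $\Spec S$. Given $(y_1,y_2)\in Y''(S)$, we may therefore lift $y_1$ to $U$ after passing to a cover of $S$. By smoothness, the induced lift over $S_0$ extends to a lift of $y_2$ after passing to a further cover.

Hence both constructions commute with the colimit of the \v{C}ech nerve of $U\to Y$. The lemma follows in turn for separated schemes, algebraic spaces, and algebraic stacks.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $F$ be a cohesive \'etale sheaf, and let $X$ be its restriction to rings. If $R$ is $1$-truncated, then $X^\natural(R)\to F(R)$ is a monomorphism.
\end{proposition}
\begin{proof}
Sheafification preserves monomorphisms and can be computed on the small \'etale site of $R$, whose objects are $1$-truncated. So it suffices to treat $F^\cl(R)\to F(R)$. The fiber over $\xi\in F(R)$ is the classifying space of the category $\mathscr E$ whose objects consist of a ring $B$, a map $B\to R$, and a lift of $\xi$ to $F(B)$. Let $\mathscr E'\subset\mathscr E$ be the full subcategory where $B\to\pi_0R$ is surjective.

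Choose a polynomial ring $P$ over $\ZZ$ and a map $P\to R$ that is surjective on $\pi_0$. Then $B\mapsto B\otimes_\ZZ P$ is a functor $\mathscr E\to\mathscr E'$. The natural maps $B\to B\otimes_\ZZ P$ show that it is a homotopy inverse to the inclusion on classifying spaces.

If $B_1,B_2$ lie in $\mathscr E'$, then $B_1\times_RB_2$ is discrete because $R$ is $1$-truncated, and it surjects onto $\pi_0R$. Since $F$ is cohesive, the two lifts of $\xi$ glue, and the result is a product of $B_1$ and $B_2$ in $\mathscr E'$. A category with binary products has empty or contractible classifying space.
\end{proof}

\begin{corollary}\label{cor:ot}
Let $F\to G$ be a morphism of cohesive \'etale sheaves with cotangent complex $\EE$, and let $X\to Y$ be its restriction to rings.
\begin{enumerate}
\item For every ring $A$, every $x\in X(A)$, and every $A$-module $I$, the natural map
\[
\Der_{X/Y}(x,I[1])\to\Map(x^*\EE,I[1])
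\]
is a monomorphism.
\item If $X\to Y$ has a cotangent complex, the natural morphism $\phi:\EE\to\LL_{X/Y}$ has cone in degrees $\leq-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The maps $X^\natural\to F$ and $Y^\natural\to G$ induce $\Der_{X/Y}\to\Der_{F/G}$. This defines the map in (1), and by Remark \ref{rmk:linear} it defines $\phi$. A limit of monomorphisms is a monomorphism, so (1) follows from Proposition \ref{prop:mono} applied to $A$ and $A\oplus I[1]$.

Let $K$ be the cone of $x^*\phi$. By (1), the space $\Map(K,I[1])$ is contractible for every $I$. If the top nonzero cohomology of $K$ were $I=H^j(K)$ with $j\geq-1$, then $\pi_{j+1}\Map(K,I[1])=\Hom(I,I)$ would be nonzero. This proves (2).
\end{proof}

\section{The cotangent complex of a classical truncation}\label{sec:truncation}

\subsection{Statement and background}
Throughout this section $\Lambda$ is a Noetherian ring, and all algebras and prestacks are over $\Lambda$. An animated algebra $R$ is \emph{almost of finite type} if $\pi_0R$ is finitely generated and each $\pi_iR$ is a finite $\pi_0R$-module. Every $k$-truncated algebra is a filtered colimit of $k$-truncated algebras almost of finite type.

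\begin{definition}\label{def:admissible}
A prestack $F$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] For every $R$, every $K\in\D^{\leq-1}(R)$, and every derivation $d:R\to R\oplus K$, the functor $F$ preserves the fiber product $R\times_{d,\,R\oplus K,\,0}R$.
\item[(b)] $F\to\Spec\Lambda$ has an almost perfect cotangent complex at all points.
\item[(c)] For every $k$, the functor $F$ commutes with filtered colimits of $k$-truncated algebras.
\end{enumerate}
\end{definition}

Admissible prestacks are closed under fiber products and coproducts. They include $\Spec R$ for $R$ almost of finite type.

\begin{theorem}\label{thm:truncation}
If $F$ is admissible, then $F^\cl\to\Spec\Lambda$ has an almost perfect cotangent complex.
\end{theorem}

We use four known facts.
\begin{enumerate}
\item[(B1)] If $R'\to R$ is surjective on $\pi_0$ with fiber $N$, then $\LL_{R/R'}\in\D^{\leq-1}$. The map $N[1]\to\LL_{R/R'}$ given by the universal derivation identifies $H^{-1}(\LL_{R/R'})$ with the ordinary tensor product $\pi_0N\otimes_{\pi_0R'}\pi_0R$ \cite[Prop~25.3.6.1]{SAG}.
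\item[(B2)] If $S$ is $k$-truncated with $k\geq1$, then $S$ is a fiber product of its $(k-1)$-truncation and $\pi_0S$ over $\pi_0S\oplus(\pi_kS)[k+1]$ \cite[Sec~2.2.1]{TV08}.
\item[(B3)] Let $I$ be an ideal in a Noetherian ring $B$ and let $S$ be truncated. Then $\colim_m\Map(B/I^m,S)$ is the union of those components of $\Map(B,S)$ on which $I$ becomes nilpotent in $\pi_0S$ \cite[Prop~2.1.4]{HLP23}.
\item[(B4)] A map of simplicial spaces that is $(j-n)$-connected in each degree $n$ has $j$-connected realization \cite[Lem~2.4]{ERW19}. Here $0$-connected means surjective on $\pi_0$, and every map is $(-1)$-connected.
\end{enumerate}

Call $V\in\D(R)$ \emph{nonnegative} if it is perfect with Tor-amplitude in degrees $\geq0$. Equivalently, $V$ is perfect and $\Hom(V,K)=0$ for all $K\in\D^{\leq-1}(R)$. Such complexes are stable under base change, extensions, fibers, and summands, and the connective ones are the finite projective modules. Every almost perfect complex receives a map from a nonnegative one with cone in $\D^{\leq-1}$: kill the cohomology in degrees $\geq0$ with finite free modules, starting from the top.

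We call a morphism of admissible prestacks \emph{formally smooth} if its cotangent complex is nonnegative at all points. This property is stable under composition and base change.

\subsection{Formal charts}
The tower in the next lemma is a variant of the one used by Lurie in \cite[Sec~18.2]{SAG}, which goes back to the hulls of Schlessinger \cite{Sch68} and Flenner \cite{Fle81}.

\begin{lemma}\label{lem:chart}
Let $F$ be admissible, let $R_0$ be almost of finite type, and let $x_0\in F(R_0)$. There is a tower of square-zero extensions $\cdots\to R_1\to R_0$ of algebras almost of finite type, and an extension of $x_0$ to a morphism
\[
U=\colim_n\Spec R_n\longrightarrow F,
\]
such that $U$ is admissible and $U\to F$ is formally smooth. Moreover, for every $R_m$-algebra $S$ the pro-object $\{S\otimes_{R_n}\LL_{R_n/\Lambda}\}_{n\geq m}$ is constant.
\end{lemma}
\begin{proof}
We construct inductively $R_n$, a point $x_n\in F(R_n)$, and a triangle
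\[
V_n\to L_n\xrightarrow{\delta}K_n,\qquad L_n:=\LL_{\Spec R_n/F},
\]
with $V_n$ nonnegative and $K_n\in\D^{\leq-1}(R_n)$. Such a triangle exists for $n=0$ because $L_0$ is almost perfect.

The map $\delta$ amounts to a derivation $d:R_n\to R_n\oplus K_n$, together with a path over $x_n$ between the images of $x_n$ under $d$ and $0$. Put $R_{n+1}=R_n\times_{d,\,R_n\oplus K_n,\,0}R_n$. It is an extension of $R_n$ by $K_n[-1]$, so it is almost of finite type. By (a), the path gives a lift $x_{n+1}$ of $x_n$. By construction $\delta$ factors as
\[
L_n\to\LL_{R_n/R_{n+1}}\xrightarrow{\beta}K_n,
\]
and the composite of $\beta$ with the map $K_n\to\LL_{R_n/R_{n+1}}$ of (B1) is an equivalence. Thus $\beta$ is surjective on all cohomology groups and bijective on $H^{-1}$, so $\fib(\beta)\in\D^{\leq-2}$. By the octahedral axiom, the canonical map $R_n\otimes L_{n+1}\to L_n$ factors through a map
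\[
\alpha:R_n\otimes_{R_{n+1}}L_{n+1}\to V_n
\]
whose cone is $\fib(\beta)$.

Choose a nonnegative $V'$ and a map $V'\to L_{n+1}$ with cone in $\D^{\leq-1}$. The composite $R_n\otimes V'\to V_n$ has cone in $\D^{\leq-1}$, so it has a section. Therefore $R_n\otimes V'\simeq V_n\oplus Q$, where $Q$ is connective and nonnegative, hence finite projective. Lift $Q$ to a finite projective $R_{n+1}$-module $\widetilde Q$. The cone of $\widetilde Q\to Q$ lies in $\D^{\leq-1}$, so the projection $V'\to Q$ lifts to $\widetilde Q$. Set $V_{n+1}=\fib(V'\to\widetilde Q)$. This complex is nonnegative, and the composite
\begin{equation}\label{eq:interleave}
R_n\otimes V_{n+1}\to R_n\otimes L_{n+1}\xrightarrow{\alpha}V_n
\end{equation}
is an equivalence. The cone $K_{n+1}$ of $V_{n+1}\to L_{n+1}$ therefore satisfies $R_n\otimes K_{n+1}\simeq\fib(\alpha)\in\D^{\leq-1}$. It is bounded above, so Nakayama's lemma gives $K_{n+1}\in\D^{\leq-1}$. This completes the induction.

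Let $u\in U(S)$ come from $R_m\to S$. By \eqref{eq:interleave}, the pro-object $\{S\otimes L_n\}$ is constant with value $S\otimes V_m$. By the transitivity triangle, $\{S\otimes\LL_{R_n/\Lambda}\}$ is also constant, with almost perfect value. Filtered colimits of spaces commute with finite limits, so these two values corepresent $\Der_{U/F}(u,-)$ and $\Der_{U/\Lambda}(u,-)$. This gives (b) and formal smoothness. Conditions (a) and (c) pass from the $\Spec R_n$ to their filtered colimit.
\end{proof}

We call such a morphism $U\to F$ a \emph{chart}. Its classical truncation is $U^\cl=\colim\Spec\pi_0R_n$. We next show that this is a Noetherian formal scheme.

\begin{lemma}\label{lem:adic}
For every chart there are a finitely generated polynomial algebra $P$, an ideal $I\subset P$, and a quotient $B$ of the $I$-adic completion $\widehat P$ by an ideal contained in $I\widehat P$, such that $U^\cl\simeq\colim_m\Spec B/I^mB$.
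\end{lemma}
\begin{proof}
Let $A=\pi_0R_0$ and let $I_n$ be the nilpotent kernel of $\pi_0R_n\to A$. By Lemma \ref{lem:chart} the pro-object $\{\LL_{A/R_n}\}$ is constant. By (B1), so is $\{I_n/I_n^2\}$. The transition maps of this last tower are surjective, so they are bijective from some index $n_0$ on. Choose a surjection $P\to\pi_0R_{n_0}$ from a finitely generated polynomial algebra, and extend it to compatible maps $P\to R_n$. Each $P\to\pi_0R_n$ is surjective modulo $I_n^2$, hence surjective.

Let $I=\ker(P\to A)$ and $J_n=\ker(P\to\pi_0R_n)$. The module $N_n=\pi_0\fib(P\to R_n)$ surjects onto $J_n$. By (B1) we have $N_n/IN_n=H^{-1}(A\otimes\LL_{R_n/P})$. Thus $\{N_n/IN_n\}$ is a constant pro-object, and in particular it satisfies the Mittag-Leffler condition.

We claim that for each $m\geq1$ the ideal $J_n+I^m$ is independent of $n\gg0$. For $m=1$ it equals $I$. Suppose that $J_n+I^m=\fa_m$ for all $n\geq n_1$. For such $n$ we have $I\fa_m=IJ_n+I^{m+1}$, and so $J_n+I^{m+1}=J_n+I\fa_m$. Hence $(J_n+I^{m+1})/I\fa_m$ is the image of
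\[
N_n/IN_n\to N_{n_1}/IN_{n_1}\to\fa_m/I\fa_m.
\]
These images stabilize by the Mittag-Leffler condition, which proves the claim.

The stable ideals satisfy $\fa_m=\fa_{m+1}+I^m$. So $B=\lim P/\fa_m$ is a quotient of $\widehat P$ with $B/I^mB=P/\fa_m$. Each $\fa_m$ contains some $J_n$. Each $J_n$ contains some $I^m$, and therefore contains $\fa_m$. Thus the towers $\{P/J_n\}$ and $\{P/\fa_m\}$ are pro-isomorphic.
\end{proof}

\begin{lemma}\label{lem:chart-cl}
Let $U$ be a chart.
\begin{enumerate}
\item $U^\cl\to\Spec\Lambda$ has an almost perfect cotangent complex.
\item If $U$ is formally smooth over $\Lambda$, then $U^\cl\to U$ is an equivalence on truncated algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation $P,I,B$ of Lemma \ref{lem:adic}, and let $u\in U(A)$ for an arbitrary ring $A$. By (B3), the functor $\Der_{U^\cl/\Lambda}(u,-)$ is corepresented by $A\otimes_B\LL_{B/\Lambda}$. Applying (B3) to $P$ and to $\widehat P$, which have the same quotients modulo $I^m$, gives
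\[
A\otimes_{\widehat P}\LL_{\widehat P/\Lambda}\simeq A\otimes_P\Omega_{P/\Lambda}.
\]
The complex $\LL_{B/\widehat P}$ is almost perfect because $\widehat P$ is Noetherian. Now (1) follows from the transitivity triangle.

In case (2), the complex $u^*\LL_{U/\Lambda}$ is nonnegative. It is also connective, being the value of a constant pro-object of connective complexes. So it is finite projective, and points of $U$ lift along square-zero extensions of rings. This says that $B$ is formally smooth over $\Lambda$ for the $I$-adic topology. Hence $\widehat P\to B$ has a section \cite[Tag~07NJ]{Stacks}. It follows that $u^*\LL_{U^\cl/\Lambda}$ is a summand of $A\otimes\Omega_{P/\Lambda}$, so it too is finite projective.

The map $u^*\LL_{U/\Lambda}\to u^*\LL_{U^\cl/\Lambda}$ is bijective on $H^0$, since $U$ and $U^\cl$ agree on rings. It is therefore an equivalence. Thus $U^\cl$ and $U$ agree on $A\oplus M$ for all bounded connective $M$. Both are filtered colimits of affine prestacks, so both preserve the fiber products in (B2). Induction on $k$ shows that they agree on all $k$-truncated algebras.
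\end{proof}

An \emph{atlas} of an admissible prestack $F$ is a coproduct $U\to F$ of charts, one for each isomorphism class of pairs $(R_0,x_0)$. It is admissible and formally smooth over $F$, and Lemma \ref{lem:chart-cl} holds for it. By (c), the map $U(S)\to F(S)$ is surjective on $\pi_0$ for every truncated $S$.

\subsection{Formally smooth prestacks}
Gaitsgory and Rozenblyum prove a result like the following for formally smooth DG indschemes in characteristic zero \cite{GR14}. We need it for functors with no representability property.

\begin{proposition}\label{prop:smooth}
If $G$ is admissible and formally smooth over $\Lambda$, then $G^\cl\to G$ is an equivalence on truncated algebras.
\end{proposition}
\begin{proof}
Fix a truncated $S$. We show by induction on $j\geq-1$ that $G^\cl(S)\to G(S)$ is $j$-connected for all such $G$ at once. There is nothing to prove for $j=-1$.

Let $U_\bullet$ be the \v{C}ech nerve of an atlas $U_0\to G$. Every $U_n$ is admissible and formally smooth over $\Lambda$. The map $|U_\bullet|\to G$ is an equivalence on truncated algebras, and in particular on rings. Hence $G^\cl\simeq|U_\bullet^\cl|$, and the map in question is the realization of
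\[
U_\bullet^\cl(S)\to U_\bullet(S).
\]
In degree $0$ this is an equivalence by Lemma \ref{lem:chart-cl}(2). In positive degrees it is $j$-connected by induction. By (B4) the realization is $(j+1)$-connected.
\end{proof}

\begin{corollary}\label{cor:basechange}
If $U\to F$ is a formally smooth morphism of admissible prestacks, then $U^\cl\to U\times_FF^\cl$ is an equivalence on truncated algebras.
\end{corollary}
\begin{proof}
By (c), the prestack $F^\cl$ is the colimit of the $\Spec B\to F$ with $B$ a ring of finite type over $\Lambda$. Colimits of prestacks commute with base change, so
\[
W:=U\times_FF^\cl=\colim_{\Spec B\to F}\,(U\times_F\Spec B).
\]
Each term is admissible and formally smooth over the Noetherian ring $B$. Applying Proposition \ref{prop:smooth} over each $B$ and taking the colimit, we find that $W^\cl\to W$ is an equivalence on truncated algebras. Finally $W\to U$ is an equivalence on rings, so $W^\cl\simeq U^\cl$.
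\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
Let $U\to F$ be an atlas, let $A$ be a ring, and let $x\in F(A)$. We first check that $\Der_{F^\cl/\Lambda}(x,-)$ is linear. For bounded connective $M$, consider
\[
F^\cl(A\oplus M)\to F^\cl(A)\times_{F^\cl(A\oplus M[1])}F^\cl(A).
\]
The corresponding maps for $F$, $U$, and $U^\cl$ are equivalences. In particular this is a map of spaces over $F(A\oplus M)$. By Corollary \ref{cor:basechange}, its pullback along the $\pi_0$-surjection $U(A\oplus M)\to F(A\oplus M)$ is the corresponding map for $U^\cl$. So it is an equivalence, which gives linearity.

Lift $x$ to $u\in U(A)$. By Corollary \ref{cor:basechange} we have $\Der_{F^\cl/F}(x,-)\simeq\Der_{U^\cl/U}(u,-)$. By Lemma \ref{lem:chart-cl}(1) this functor is corepresented by the almost perfect complex
\[
C=\operatorname{cone}(u^*\LL_{U/\Lambda}\to u^*\LL_{U^\cl/\Lambda}).
\]
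Apply Remark \ref{rmk:linear} to the fiber sequence $\Der_{F^\cl/F}\to\Der_{F^\cl/\Lambda}\to\Der_{F/\Lambda}$ at $x$. The middle term is corepresented by a complex $L$ in a triangle $x^*\LL_{F/\Lambda}\to L\to C$. The outer terms are almost perfect and compatible with base change in $A$, so the same is true of $L$.
\end{proof}

\section{The obstruction theory on the moduli of sections}\label{sec:sections}

\subsection{Existence}
Let $p:\cC\to\cM$ be proper, flat, and finitely presented, and let $\cZ\to\cW\to\cC$ be arbitrary morphisms of algebraic stacks. Write $X_\cZ=\Sec_\cM(\cZ/\cC)$, and likewise $X_\cW$. By Proposition \ref{prop:adjoint} there is an object
\[
\EE_{\cZ/\cW}=p_\sharp f^*\LL_{\cZ/\cW}\in\D^-_\qc(X_\cZ).
\]
Since $X_\cC=\cM$, Theorem \ref{thm:intro}(1) is contained in the case $\cW=\cC$ of the following result.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
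\item For every ring $A$, every $x\in X_\cZ(A)$, and every $A$-module $I$, there is a canonical monomorphism
\[
\Der_{X_\cZ/X_\cW}(x,I[1])\to\Map(x^*\EE_{\cZ/\cW},I[1]).
\]
\item If $X_\cZ\to X_\cW$ has a cotangent complex, these maps are induced by a canonical obstruction theory $\phi:\EE_{\cZ/\cW}\to\LL_{X_\cZ/X_\cW}$.
\item The cotangent complex exists if $\cZ$ and $\cW$ satisfy \textup{(Q)} and \textup{(A)}. It exists and is almost perfect if \textup{(N)} holds and $\cZ$ and $\cW$ satisfy \textup{(F)}.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:main}}
Let $F_\cZ$ be the derived moduli of sections. A point of $F_\cZ(R)$ is a map $\Spec R\to\cM$ together with a $\cC$-morphism $f:\cC_R\to\cZ$, where $\cC_R=\cC\times_\cM\Spec R$. This is an \'etale sheaf. Since $p$ is flat, its restriction to rings is $X_\cZ$.

\begin{claim}[Step 1]
The sheaves $F_\cZ$ and $F_\cW$ are cohesive, and $F_\cZ\to F_\cW$ has cotangent complex $p_\sharp f^*\LL_{\cZ/\cW}$ at all points. Consequently parts (1) and (2) hold.
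\end{claim}
\begin{proof}
Let $R=R_1\times_{R_0}R_2$ be as in the definition of cohesiveness. Since $\cM$ is cohesive, we may work over a fixed point of $\cM(R)$. Write $\cC_R$ as a colimit, in derived stacks, of affines $\Spec S$. Then $\cC_{R_i}$ is the colimit of the $\Spec S_i$, where $S_i=S\otimes_RR_i$, and $S=S_1\times_{S_0}S_2$. Apply Lemma \ref{lem:cohesive} to $\cZ$ and $\cC$ for each $S$ and take the limit. This shows that $F_\cZ$ is cohesive, and the same argument applies to $F_\cW$.

The stack $\cC_{R\oplus M}$ is the trivial square-zero extension of $\cC_R$ by $p^*M$. Therefore
\[
\Der_{F_\cZ/F_\cW}(f,M)\simeq\Map(f^*\LL_{\cZ/\cW},p^*M)\simeq\Map(p_\sharp f^*\LL_{\cZ/\cW},M),
\]
compatibly with base change by Proposition \ref{prop:adjoint}. Now apply Corollary \ref{cor:ot}.
\end{proof}

\begin{claim}[Step 2]\label{cl:affine}
If $\cM=\Spec\Lambda$ is Noetherian and $\cZ$ satisfies (F), then $F_\cZ$ is admissible and $X_\cZ\to\cM$ has an almost perfect cotangent complex.
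\end{claim}
\begin{proof}
Condition (a) follows from cohesiveness. The complex $\LL_{\cZ/\cC}$ is almost perfect, so (b) follows from Step 1 and Proposition \ref{prop:adjoint}.

For (c), choose a smooth hypercover of the quasi-compact and quasi-separated stack $\cC$ by affine schemes $\Spec C^n$. If $R$ is $k$-truncated, then so is $C^n\otimes_\Lambda R$, by flatness. The space $F_\cZ(R)$ is the totalization of the fibers of
\[
\cZ(C^n\otimes_\Lambda R)\to\cC(C^n\otimes_\Lambda R)
\]
over the tautological points. These fibers are $(k+1)$-truncated. They commute with filtered colimits of $k$-truncated algebras $R$, because $\cZ$ and $\cC$ are locally of finite presentation over the Noetherian ring $\Lambda$. Totalizations of uniformly truncated spaces commute with filtered colimits, so (c) holds. No separation property of $\cZ$ has been used.

By Theorem \ref{thm:truncation}, the prestack $X_\cZ^\cl=F_\cZ^\cl$ has an almost perfect cotangent complex $L$. It remains to see that sheafification does not change its derivations. Fix a ring $A$ over $\Lambda$ and a bounded connective $M$. The \'etale algebras over $A\oplus M$ are the $A'\oplus(A'\otimes_AM)$ with $A'$ \'etale over $A$. The presheaf
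\[
A'\mapsto X_\cZ^\cl\big(A'\oplus(A'\otimes_AM)\big)
\]
maps to the sheaf $X_\cZ$. Its fiber over $x\in X_\cZ(A')$ is $A''\mapsto\Map_{A'}(x^*L,A''\otimes_AM)$, which is a sheaf. So the presheaf is already a sheaf, and $X_\cZ^\natural(A\oplus M)=X_\cZ^\cl(A\oplus M)$.
\end{proof}

\begin{claim}[Step 3]
Part (3) holds.
\end{claim}
\begin{proof}
The functor $\Der_{X_\cZ/X_\cW}$ is the fiber of $\Der_{X_\cZ/\cM}\to\Der_{X_\cW/\cM}$, so we may assume $\cW=\cC$.

Assume (Q) and (A). Hall and Rydh prove that $X_\cZ$ is algebraic provided that $\cZ\to\cM$ is in addition locally of approximation type \cite[Thm~1.3, Cor~9.2]{HR19}. Every quasi-separated morphism has this property by \cite[Cor~C]{Ryd23} and the comment following it. So $X_\cZ\to\cM$ has a cotangent complex.

Now assume (N) and (F), and let $\Spec\Lambda\to\cM$ be smooth. For every stack $X$ over $\cM$ we have
\[
(X\times_\cM\Spec\Lambda)^\natural\simeq X^\natural\times_\cM\Spec\Lambda.
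\]
Indeed, both sides preserve colimits of sheaves in $X$, and by flatness they agree for affine $X$. By Step 2, the functor $\Der_{X_\cZ/\cM}(x,-)$ is therefore corepresented by an almost perfect complex, compatibly with base change, whenever the image of $x\in X_\cZ(A)$ in $\cM$ lifts to such a $\Spec\Lambda$. This happens \'etale locally on $A$. Derivations and almost perfect complexes both satisfy \'etale descent, so the local complexes glue to one corepresenting $\Der_{X_\cZ/\cM}(x,-)$. Compatibility with base change can also be checked locally.
\end{proof}

\begin{remark}\label{rmk:webb}
In the setting of \cite[Thm~4.4.1]{Web22}, put $K=f^*\LL_{\cZ/\cW}$ and let $\eta:K\to p^*p_\sharp K$ be the unit. By construction, $\phi'=p^*\phi\circ\eta$ is the morphism of cotangent complexes induced by the universal section. Webb's obstruction theory is $a(\phi')=\phi\circ a(\eta)$, where $a$ is the operation of \cite[Sec~2.3]{Web22}. The map $a(\eta):Rp_*(K\otimes\omega^\bullet)\to p_\sharp K$ is an isomorphism. Indeed, by \cite[Lem~2.4.2]{Web22} this can be checked on smooth affine charts of $X_\cZ$, where $a$ is an adjunction bijection \cite[Exs~2.3.2, 3.3.1]{Web22}. So the two obstruction theories agree.
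\end{remark}

\subsection{Uniqueness}
Let $\cM=\Spec\Lambda$ be Noetherian. Let $\mathscr T$ be any full subcategory of the algebraic stacks locally of finite presentation over $\cC$ that contains $\cC_T=\cC\times_\Lambda T$ for all affine $T$ of finite type. For example, when $\cC$ is a twisted curve we may take the targets satisfying (F), (Q), and (A).

A \emph{natural morphism} is a family $\psi_\cZ:\EE_{\cZ/\cC}\to\LL_{X_\cZ/\cM}$, for $\cZ\in\mathscr T$, that is compatible with the morphisms of $\mathscr T$ in the $\infty$-categorical sense. In other words, it is a morphism of sections of the fibration over $\mathscr T$ with fibers $\D^-_\qc(X_\cZ)$. A function $u\in\Gamma(\cC,\OO_\cC)$ acts on $f^*\LL_{\cZ/\cC}$, and hence on $\EE_{\cZ/\cC}$.

\begin{theorem}\label{thm:unique}
The space of natural morphisms is discrete, and $u\mapsto\phi\circ u$ is a bijection onto it from $\Gamma(\cC,\OO_\cC)$. The family $\phi\circ u$ consists of obstruction theories if and only if $u$ is a unit.
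\end{theorem}
\begin{proof}
By Remark \ref{rmk:linear}, a natural morphism is the same as a family of maps
\[
X_\cZ^\natural(A\oplus M)\to F_\cZ(A\oplus M)
\]
over $F_\cZ(A)$, natural in $\cZ$, in the ring $A$, and in the bounded connective complex $M$. The targets form \'etale sheaves, so we may replace $X_\cZ^\natural$ by $X_\cZ^\cl$.

By Claim \ref{cl:affine} we have $X_\cZ^\cl=\colim_{\cC_T\to\cZ}T$, where $T$ runs over affine schemes of finite type. That is, $\cZ\mapsto X^\cl_\cZ$ is the left Kan extension of $T\mapsto T$ along $T\mapsto\cC_T$. So our family is the same as a natural family of maps
\[
T(A\oplus M)\to F_{\cC_T}(A\oplus M)
\]
lying over the tautological maps $T(A)\to F_{\cC_T}(A)$.

Write $T=\Spec B$ and $H=p_\sharp\OO_\cC\in\D^{\leq0}(\Lambda)$. At the tautological point, the cotangent complex of $F_{\cC_T}$ is $p_\sharp p^*\LL_{B/\Lambda}\simeq H\otimes_\Lambda\LL_{B/\Lambda}$. Thus we must determine the space of $B$-linear maps
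\[
H\otimes_\Lambda\LL_{B/\Lambda}\to\LL_{B/\Lambda}
\]
that are natural in $B$. We have $\LL_{B/\Lambda}=\colim_{P\to B}B\otimes_P\Omega_{P/\Lambda}$, with $P$ running over finitely generated polynomial algebras. So this space does not change if we restrict to $B=P$. Then the source is connective and the target is a module. The space is therefore discrete, equal to $\Hom_\Lambda(H^0(H),N)$, where $N$ is the module of natural $P$-linear endomorphisms of $\Omega_{P/\Lambda}$.

An element $\theta\in N$ is determined by the polynomial $h$ with $\theta(ds)=h(s)\,ds$ in $\Omega_{\Lambda[s]/\Lambda}$. Naturality for $s\mapsto s_1+s_2$ gives
\[
h(s_1+s_2)(ds_1+ds_2)=h(s_1)\,ds_1+h(s_2)\,ds_2,
\]
so $h$ is constant. Hence $N=\Lambda$, and the set of natural morphisms is $\Hom(H,\Lambda)=\Gamma(\cC,\OO_\cC)$. These identifications respect the action of $\Gamma(\cC,\OO_\cC)$. They send $\phi$ to the counit $H\to\Lambda$, which corresponds to $1$.

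If $u$ is a unit, then $\phi\circ u$ is an obstruction theory. For the converse, take $\cZ=\mathbb{A}^1_\cC$ and restrict to the zero section, where $\EE_{\cZ/\cC}$ becomes $H$. Both $\phi$ and $\phi\circ u$ are bijective on $H^0$ there. So $u$ acts invertibly on $H^0(H)$, hence on $\Hom(H,\Lambda)=\Gamma(\cC,\OO_\cC)$.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}
We now prove Theorem \ref{thm:intro}(2). The starting point is Bhatt's example of a non-algebraic Hom stack \cite[Tag~0AF8]{Stacks}.

Let $k=\mathbb{C}$ and $\Lambda=k[t]$, and let $C\subset\mathbb{P}^2_\Lambda$ be the family
\[
y^2z=x^3+x^2z+tz^3.
\]
Its fibers are at worst nodal, and $\Gamma(C_B,\OO)=B$ for every $\Lambda$-algebra $B$. The fiber $C_0$ over $t=0$ is rational with one node. Let $\tau$ be the $\ZZ$-torsor on $C_0$ whose total space is an infinite chain of projective lines. It extends uniquely to each $C_{\Lambda/t^n}$. We use two targets, both smooth over $C$.

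\begin{itemize}
\item Let $V$ be the total space of $\OO_C(1)^{\oplus3}$, and let $\ZZ$ act on it by translation by the nowhere vanishing section $(x,y,z)$. The action is free, so $\cZ_1=V/\ZZ$ is an algebraic space. It satisfies (F) and (A). A section of $\cZ_1$ is a $\ZZ$-torsor with a trivialization of the induced $V$-torsor. Since $H^1(C_0,\OO(1))=0$, the extensions of $\tau$ admit compatible trivializations of this kind.
\item Let $E$ be an elliptic curve over $k$ with a point $e$ of infinite order, and let $\cZ_2=C\times BE$. It satisfies (F) and (Q). The extensions of $\tau$ induce compatible $E$-torsors via the map $\ZZ\to E$ sending $1$ to $e$.
\end{itemize}
Put $Y_i=\Sec_\Lambda(\cZ_i/C)$. In each case we have produced a morphism $\sigma:\colim_n\Spec\Lambda/t^n\to Y_i$. Let $y_0\in Y_i(k)$ be its value at $t=0$.

\begin{lemma}\label{lem:nilpotent}
Let $B$ be a local $\Lambda$-algebra with residue field $\Lambda/t=k$. If $y_0$ lifts to $Y_i(B)$, then $t$ is nilpotent in $B$.
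\end{lemma}
\begin{proof}
The stack $Y_i$ commutes with filtered colimits by Claim \ref{cl:affine}, so we may assume $B$ is Noetherian. If $t$ is not nilpotent, there is a local map from $B$ to a discrete valuation ring $D$ in which $t\neq0$. Let $C'$ be the minimal resolution of $C_D$. It is a regular integral surface. Its geometric special fiber is a cycle of rational curves, over which $\tau$ pulls back to a connected infinite chain $\Gamma$ of projective lines.

For $i=1$, this nontrivial $\ZZ$-torsor would extend to $C'$. But $H^1(C',\ZZ)=0$ because $C'$ is normal.

For $i=2$, the induced $E$-torsor would extend to $C'$. The group $H^1(C',E)$ is torsion, since it injects into the Galois cohomology of the function field \cite[Tag~0AF8]{Stacks}. So some multiple $d\geq1$ of the torsor is trivial. A trivialization gives a morphism $\Gamma\to E$ that is equivariant for the map $\ZZ\to E$ sending $1$ to $\pm de$. Every morphism $\Gamma\to E$ is constant, so $de=0$, a contradiction.
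\end{proof}

In particular $\sigma$ does not come from a $k[[t]]$-point. So neither $Y_1$ nor $Y_2$ is algebraic, although both have cotangent complexes and obstruction theories by Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:intro}(2)]
Consider the familiar ring with unbounded $t$-power torsion
\[
R=\Lambda[w_1,w_2,\ldots]/(tw_1,t^2w_2,t^3w_3,\ldots).
\]
Put $\cZ=\cZ_i\times_\Lambda\Spec R$ and $X=Y_i\times_\Lambda\Spec R$, with fiber products taken in ordinary stacks. Then
\[
X=\Sec_\Lambda(\cZ/C)=\Sec_R(\cZ/C_R).
\]
With $\cM=\Spec\Lambda$, conditions (N) and (A) hold for $i=1$, and (N) and (Q) hold for $i=2$. With $\cM=\Spec R$, conditions (F) and (A) hold for $i=1$, and (F) and (Q) hold for $i=2$. Every subset of the conditions that contains neither pair in Theorem \ref{thm:intro}(1) lies in one of these four. So it suffices to show that $X\to\cM$ has no cotangent complex for either choice of $\cM$.

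Let $\widehat X=\colim_n\Spec R/t^n$, with its $k$-point $o$ given by $t=w_j=0$. The map $\sigma$ gives a morphism $\widehat X\to X$ over $\Spec R$. Let $x$ be the image of $o$. We claim that $\Der_{\widehat X/\cM}(o,-)$ is a retract of $\Der_{X/\cM}(x,-)$.

Let $S=k\oplus M$. Every \'etale cover of $S$ splits, so $X^\natural(S)=X^\cl(S)$. The fiber of this space over $x$ is $\colim_{B\to S}X(B)_x$, where $X(B)_x$ is the fiber of $X(B)\to X(k)$. Each $B\to S$ factors uniquely through the localization of $B$ at the kernel of $B\to k$. So we may restrict the colimit to local rings $B$ and local maps $B\to k$. The same description applies to $\widehat X$. For such $B$, Lemma \ref{lem:nilpotent} shows that the projection $X(B)_x\to(\Spec R)(B)_o$ lands in the subset $\widehat X(B)_o$. This gives a natural retraction of $\widehat X(B)_o\to X(B)_x$ over $\Spec R$, and the claim follows.

Suppose now that $X\to\cM$ has a cotangent complex. By Remark \ref{rmk:linear}, the functor $\Der_{\widehat X/\cM}(o,-)$ is corepresentable. There is a fiber sequence of linear functors
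\[
\Der_{\widehat X/R}(o,-)\to\Der_{\widehat X/\Lambda}(o,-)\to\Map(k\otimes_R\LL_{R/\Lambda},-).
\]
So for either choice of $\cM$, the middle term is corepresented by some $L\in\D^-(k)$. Evaluating on $k[1]$ gives
\[
\Hom_k(H^{-1}(L),k)=\colim_n\Ext^1(\LL_{(R/t^n)/\Lambda},k)=\colim_n\Hom_k(J_n/\mathfrak mJ_n,k).
\]
Here $\mathfrak m=(t,w_1,w_2,\ldots)$, and $J_n=(t^n,tw_1,\ldots,t^{n-1}w_{n-1})$ is the ideal of $R/t^n$ in $\Lambda[w_1,w_2,\ldots]$. The second equality holds because the differentials over $\Lambda$ of the listed generators vanish at $o$.

The listed monomials form a basis of $J_n/\mathfrak mJ_n$. The map $J_{n+1}/\mathfrak mJ_{n+1}\to J_n/\mathfrak mJ_n$ kills $t^{n+1}$ and $t^nw_n$ and fixes the other basis elements. Hence the colimit has countably infinite dimension. But the dual of a vector space has finite or uncountable dimension, so we have a contradiction.
\end{proof}

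\appendix
\section{The left adjoint to pullback}\label{app:adjoint}

\subsection{Statement}
Over Noetherian bases, a left adjoint to pullback appears in \cite[Sec~5.1]{HLP23}. We need it over an arbitrary base and for complexes with no finiteness property, so we include a proof. The use of a dualizing complex follows Hall \cite{Hal14}.

\begin{situation}\label{sit:cp}
We have $\cM=\Spec\Lambda$, where $\Lambda$ is a Noetherian ring with a dualizing complex $\omega$. The morphism $p:\cC\to\cM$ is flat and finitely presented, and the cohomology groups of coherent sheaves on $\cC$ are finite $\Lambda$-modules.
\end{situation}

\begin{proposition}\label{prop:adjoint}
Let $p:\cC\to\cM$ be proper, flat, and finitely presented, or let $p$ be as in Situation \ref{sit:cp}. Let $R$ be an animated ring with a map $\Spec R\to\cM$. For every bounded above quasi-coherent complex $K$ on $\cC_R$, there is an object $p_\sharp K\in\D^-(R)$ with natural equivalences
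\[
\Map(p_\sharp K,M)\simeq\Map(K,p^*M),\qquad M\in\D(R).
\]
The functor $p_\sharp$ commutes with arbitrary base change. It preserves connective complexes and almost perfect complexes.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:adjoint}}
Call $K$ \emph{good} if $\Map(K,p^*-)$ is corepresentable on $\D(R)$. Good complexes are closed under shifts, cones, and colimits. If $K$ is good and $R\to R'$ is any map, then $K\otimes_RR'$ is good, with corepresenting object $p_\sharp K\otimes_RR'$. This is because $p^*$ commutes with restriction of scalars.

Since $p^*$ is $t$-exact, $p_\sharp K$ is connective whenever $K$ is good and connective. If $K$ is good and almost perfect, then $\Map(K,p^*-)$ commutes with filtered colimits in each $\D^{\geq-n}(R)$, because $\cC_R$ is quasi-compact and quasi-separated. So $p_\sharp K$ is almost perfect. It remains to show that every bounded above complex is good.

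By descent and the base change property, this question is \'etale local on $R$. In the proper case we may therefore assume, by \cite[App~B]{Ryd15}, that $\cC_R$ is pulled back from a proper flat stack over a ring of finite type over $\ZZ$. That stack is in Situation \ref{sit:cp}, by the finiteness theorem for proper stacks \cite[Thm~1.2]{Ols05}. So we may assume we are in Situation \ref{sit:cp}.

First let $R=\Lambda$. It suffices to corepresent $\Map(K,p^*-)$ on $\D^+(\Lambda)$, since $M=\lim\tau^{\geq-n}M$ and $p^*M=\lim p^*\tau^{\geq-n}M$. Suppose $K$ is a coherent sheaf. Put $\DD=\RHom_\Lambda(-,\omega)$ and $N=\RHom(K,p^*\omega)$. The finiteness hypothesis gives $N\in\D^+_\coh(\Lambda)$, so $\DD N$ is almost perfect. For $M\in\D^b_\coh(\Lambda)$, biduality and flatness give $p^*M\simeq R\mathcal{H}om(p^*\DD M,p^*\omega)$. Hence
\[
\RHom(K,p^*M)\simeq\RHom(K\otimes p^*\DD M,p^*\omega)\simeq\RHom_\Lambda(\DD M,N)\simeq\RHom_\Lambda(\DD N,M).
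\]
The outer terms commute with filtered colimits in $\D^{\geq-n}(\Lambda)$, and this category is the ind-completion of its bounded coherent objects. So the equivalence extends to $\D^+(\Lambda)$, and $K$ is good.

A quasi-coherent sheaf on the Noetherian stack $\cC$ is a filtered colimit of coherent ones. Hence quasi-coherent sheaves are good, and so are all bounded complexes. If $K$ is bounded above, the fiber of $p_\sharp\tau^{\geq-n-1}K\to p_\sharp\tau^{\geq-n}K$ lies in $\D^{\leq-n-1}$. Therefore $\lim_np_\sharp\tau^{\geq-n}K$ corepresents $\Map(K,p^*-)$ on $\D^+(\Lambda)$, and $K$ is good.

Finally let $R$ be any animated $\Lambda$-algebra. A quasi-coherent complex $K$ on $\cC_R$ is an $R$-module in $\D_\qc(\cC)$, and it is the colimit of its bar resolution. If $K$ is bounded above, each term $K\otimes_\Lambda R^{\otimes(n+1)}$ of this resolution is the base change of a bounded above complex on $\cC$. Each term is therefore good, and so is $K$. \qed

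\end{document}
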